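\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\s}{{\sf S}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\cz}{{\bf 0}}
\newcommand{\id}{{\sf id}}
\newcommand{\zero}{{\sf zero}}
\newcommand{\FUNC}{{\sf FUNC}}
\newcommand{\FINITE}{{\sf FINITE}}
\newcommand{\imp}{\ \rightarrow\ }

\begin{document}

\title[Church counting and infinity]{A short proof that Church counting implies infinity in intuitionistic NF}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let INF be Quine's New Foundations with intuitionistic logic. Beeson proved in INF that the Church counting axiom makes Church successor one-to-one and the set $\N$ of Church numbers infinite. His proof rests on a long analysis of what $\N$ would look like if it were finite. We derive the theorem from the equations for iteration by a single induction. The idea is to put one new point in front of zero, and to compute predecessors by counting from that point.

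We also give short proofs of Beeson's companion theorems, which reach the same conclusion without the counting axiom if the set of finite Frege cardinals is infinite, or if $\N$ is not finite. None of these arguments uses addition, an ordering, or a permutation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The set theory INF has the axioms of Quine's NF \cite{quine}, extensionality and stratified comprehension, and its logic is intuitionistic. Classical NF proves that there is an infinite set \cite{specker}. Whether INF does so is an open problem \cite{basics}.

Beeson \cite{beeson} approached this problem through the Church numbers. A Church number $n$ sends a function $f$ to its $n$-th iterate $nf$. The set $\N$ of these numbers is generated from $\cz$ by the Church successor $\s$. Stratified induction holds on $\N$ by definition, and $\cz$ is easily seen not to be a successor, so the difficulty is to show that $\s$ is one-to-one. The main theorem of \cite{beeson} says that $\s$ is one-to-one on $\N$, and $\N$ is infinite, if one assumes the \emph{Church counting axiom}
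$$\forall n\in\N\ (n\,\s\,\cz=n).$$

The proof in \cite{beeson}, the only earlier one we know, occupies more than a dozen sections. It develops addition and two order relations, decomposes a hypothetically finite $\N$ into a stem and a loop, and shows that every injection of a set into itself becomes the identity when iterated as many times as the loop is long. The counting axiom then yields a permutation for which this fails, so $\N$ is not finite. A further argument, by simultaneous induction on three statements, passes intuitionistically from ``not finite'' to ``one-to-one.''

Here is the proof we shall give instead. The empty set $\Lambda$ is not a Church number. Let $g$ agree with $\s$ on $\N$ and send $\Lambda$ to $\cz$:
$$\Lambda\ \longmapsto\ \cz\ \longmapsto\ \s\cz\ \longmapsto\ \s(\s\cz)\ \longmapsto\ \cdots$$
Taking $\s n$ steps from $\Lambda$ leads to the same place as taking $n$ steps from $\cz$:
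$$(\s n)\,g\,\Lambda=n\,\s\,\cz.$$
This equation is stratified, so induction proves it. By the counting axiom its right side is $n$. Thus $\s n$ determines $n$.

Sections~\ref{sec:numbers}--\ref{sec:main} supply the details, starting from the definitions. Section~\ref{sec:consequences} deduces that $\N$ is not finite and that Heyting's arithmetic is interpretable. Sections~\ref{sec:frege} and~\ref{sec:notfinite} treat the theorems of \cite{beeson} in which the counting axiom is replaced by another hypothesis. They are not needed for the main theorem.

The theorems are Beeson's, as are the definition of $\N$ in INF and the elementary facts reproved in Section~\ref{sec:iteration}. Our contribution is the shorter route. Computing a predecessor by an iteration that lags one step behind goes back to Kleene \cite{kleene}. Producing the lag with one extra point (an ``option type'') is folklore in typed $\lambda$-calculus; see for instance \cite{tripos}. Beeson points out that Kleene's predecessor has no evident stratified definition as a function in NF. Our observation is that no such function is needed: it is enough to have a term that recovers $n$ from $\s n$, even if that term lowers types. The later sections adapt familiar arguments of Dedekind and Frege, as we indicate where they occur.

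All proofs take place in INF, apart from the metamathematical Corollary~\ref{cor:HA}. No result of \cite{beeson} is assumed. Unlike the proofs there, ours have not been checked by computer.

\section{The Church numbers}\label{sec:numbers}

We write $\Lambda$ for the empty set, $\V$ for the universe, and $\id$ for $\{\langle x,x\rangle : x\in\V\}$. A set is \emph{inhabited} if it has a member. Ordered pairs are Kuratowski pairs; a pair determines its components intuitionistically \cite[\S2]{basics}. In a stratification the components get a common index, and the pair an index two higher. Put
\begin{align*}
\FUNC&=\{f:\forall x,y,z\,(\langle x,y\rangle\in f\land\langle x,z\rangle\in f\imp y=z)\},\\
fx&=\{u:\exists y\,(\langle x,y\rangle\in f\land u\in y)\}.
\end{align*}
If $f\in\FUNC$ and $\langle x,y\rangle\in f$, then $fx=y$ by extensionality. The term $fx$ gets the index of $x$, and $f$ gets an index three higher. Application associates to the left. Thus $nfx$ means $(nf)x$, and here $n$ is six levels above $x$.

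By $f:X\to Y$ we mean that $f\in\FUNC$ and $\forall x\in X\,\exists y\in Y\,(\langle x,y\rangle\in f)$. Such an $f$ is \emph{one-to-one} on $X$ if $fx=fy$ implies $x=y$ for $x,y\in X$. The next two definitions are those used in \cite{beeson}.

\begin{definition}\label{def:N}
Let
$$C(z,f)=\{\langle x,w\rangle:\exists t,q\,(t\in\FUNC\land\langle f,t\rangle\in z\land\langle x,q\rangle\in t\land\langle q,w\rangle\in f)\}.$$
{\bf Church zero} and {\bf Church successor} are
\begin{align*}
\cz&=\{\langle f,\id\rangle:f\in\V\},\\
\s&=\bigl\{\bigl\langle z,\{\langle f,C(z,f)\rangle:f\in\FUNC\}\bigr\rangle:z\in\FUNC\bigr\}.
\end{align*}
The set $\N$ of {\bf Church numbers} is the intersection of all sets that contain $\cz$ and contain $\s z$ whenever they contain $z$.
\end{definition}

To stratify these definitions, give $x,q,w$ index 0, give $f,t$ index 3, and give $z$ index 6. Plainly $\cz\in\FUNC$ and $\s:\FUNC\to\FUNC$. Hence $\N\subseteq\FUNC$ and $\s:\N\to\N$.

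By the definition of $\N$, we may use induction on any stratified formula. In particular, every Church number is $\cz$ or the successor of a Church number. As in \cite{beeson}, a fixed set such as $\s$ or $\N$ may occur in the formula at several different indices. This needs no extra axiom: apply comprehension with a separate free variable for each occurrence, and then substitute the fixed set for those variables.

\begin{definition}\label{def:finite}
A set $X$ is {\bf infinite} if there is a one-to-one map from $X$ onto some $Y\subseteq X$ with $Y\neq X$. A set is {\bf finite} if it belongs to $\FINITE$, the least set that contains $\Lambda$ and contains $A\cup\{c\}$ whenever it contains $A$ and $c\notin A$.
\end{definition}

\section{The equations for iteration}\label{sec:iteration}

\begin{lemma}\label{lem:iteration}
Let $f:X\to X$ and $n\in\N$. Then $\langle f,nf\rangle\in n$ and $nf:X\to X$. For all $x\in X$,
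$$\cz fx=x\qquad\text{and}\qquad(\s n)fx=f(nfx).$$
\end{lemma}

\begin{proof}
We prove by induction on $n$ that
$$\exists t\,(\langle f,t\rangle\in n\ \land\ t:X\to X).$$
This is stratified with $X$ at index 1, $f$ and $t$ at index 3, and $n$ at index 6. Since $n\in\FUNC$, any such $t$ equals $nf$.

\smallskip
Base case. Take $t=\id$. This also gives the first equation.

\smallskip
Induction step. Let $t$ be given for $n$. It belongs to $\FUNC$ and is the only set with $\langle f,t\rangle\in n$, so $C(n,f)$ is the composite relation $f\circ t$. This composite is single-valued and maps $X$ to $X$, and $\langle f,f\circ t\rangle\in\s n$ by the definition of $\s$. So $f\circ t$ serves for $\s n$. In particular $(\s n)f=f\circ(nf)$, which gives the second equation.
\end{proof}

\begin{lemma}\label{lem:zero}
$\Lambda\notin\N$, and $\s n\neq\cz$ for every $n\in\N$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:iteration} to the constant map $f:\V\to\V$ with value $\Lambda$. Each $n\in\N$ has the member $\langle f,nf\rangle$, so $n\neq\Lambda$. Also $(\s n)f\,\V=\Lambda$, whereas $\cz f\,\V=\V$.
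\end{proof}

\section{Church counting implies $\N$ is infinite}\label{sec:main}

\begin{theorem}[Main theorem]\label{thm:main}
Assume the Church counting axiom: $n\,\s\,\cz=n$ for all $n\in\N$. Then $\s$ is one-to-one on $\N$, and $\N$ is infinite.
\end{theorem}

\begin{proof}
Define
$$g=\{\langle\Lambda,\cz\rangle\}\ \cup\ \{\langle x,\s x\rangle:x\in\N\}.$$
Since $\Lambda\notin\N$, we have $g\in\FUNC$, and so $g:\N\cup\{\Lambda\}\to\N\cup\{\Lambda\}$. Hence Lemma~\ref{lem:iteration} applies to $g$, as well as to $\s:\N\to\N$. We claim that for all $n\in\N$,
\begin{equation}\label{eq:key}
(\s n)\,g\,\Lambda=n\,\s\,\cz.
\end{equation}
This is the formula $(sn)ga=ns'b$ with fixed sets substituted for $s,s',a,b$. It is stratified with $a,b$ at index 0, $g,s'$ at index 3, $n$ at index 6, and $s$ at index 9. So we may use induction on $n$.

\smallskip
Base case. By Lemma~\ref{lem:iteration}, $(\s\cz)\,g\,\Lambda=g\Lambda=\cz=\cz\,\s\,\cz$.

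\smallskip
Induction step.
\begin{align*}
(\s(\s n))\,g\,\Lambda&=g((\s n)\,g\,\Lambda)&&\text{by Lemma~\ref{lem:iteration}}\\
&=g(n\,\s\,\cz)&&\text{by the induction hypothesis}\\
&=\s(n\,\s\,\cz)&&\text{since $n\,\s\,\cz\in\N$, by Lemma~\ref{lem:iteration}}\\
&=(\s n)\,\s\,\cz&&\text{by Lemma~\ref{lem:iteration}.}
\end{align*}
This proves \eqref{eq:key}.

\smallskip
Now let $n,m\in\N$ and $\s n=\s m$. By \eqref{eq:key} and the counting axiom,
$$n=n\,\s\,\cz=(\s n)\,g\,\Lambda=(\s m)\,g\,\Lambda=m\,\s\,\cz=m.$$
So $\s$ is one-to-one on $\N$. The image of $\N$ under $\s$ omits $\cz$, by Lemma~\ref{lem:zero}. Therefore $\N$ is infinite.
\end{proof}

\noindent{\em Remark}. The unstratified counting axiom enters only in the last display, after the induction is over. The middle equality there is a substitution of equals for equals, so the operation $k\mapsto k\,g\,\Lambda$ is never required to be a set. Nor did we have to decide any equation or remove a double negation.

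\section{Two consequences of successor being one-to-one}\label{sec:consequences}

In \cite{beeson}, the statement that $\N$ is not finite is the major step towards the main theorem. For us it comes afterwards, by the usual proof of the pigeonhole principle.

\begin{lemma}\label{lem:notfinite}
If $\s$ is one-to-one on $\N$, then $\N$ is infinite and is not finite. In particular, the Church counting axiom implies that $\N$ is not finite.
\end{lemma}

\begin{proof}
$\N$ is infinite because $\s$ omits $\cz$. For the other assertion, we prove by induction on finite sets $A$ that there is no one-to-one $h:\N\to A$. This is stratified with $A$ at index 1 and $h$ at index 3. It suffices, since $\id:\N\to\N$ is one-to-one.

\smallskip
Base case. We cannot have $h\cz\in\Lambda$.

\smallskip
Induction step. Suppose $c\notin A$ and $h:\N\to A\cup\{c\}$ is one-to-one. For $x\in\N$ put
$$h'x=\begin{cases}h(\s x)&\text{if }h(\s x)\in A,\\ h\cz&\text{if }h(\s x)=c.\end{cases}$$
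The cases are exhaustive and exclusive, and the definition is stratified with $x$ and $h'x$ at the same index. By Lemma~\ref{lem:zero}, $h\cz\neq h(\s x)$ for all $x\in\N$. So in the second case $h\cz\neq c$, and hence $h':\N\to A$. The same inequality shows that if $h'x=h'y$, then $x$ and $y$ fall under the same case. In either case $h(\s x)=h(\s y)$, so $x=y$. Thus $h'$ contradicts the induction hypothesis.
\end{proof}

\begin{corollary}\label{cor:HA}
INF with the Church counting axiom interprets Heyting's arithmetic.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} and Lemma~\ref{lem:zero} give the successor axioms. Addition and multiplication come from Dedekind's recursion theorem \cite{dedekind}, whose standard proof we recall. Code a triple $(x,y,z)$ as $\langle\langle x,y\rangle,\{\{z\}\}\rangle$, so that its entries share an index. Given operations $G(x)$ and $H(x,z)$ on $\N$ whose graphs are sets, let $P$ be the least set of triples from $\N$ that contains each $(x,\cz,G(x))$, and contains $(x,\s y,H(x,z))$ whenever it contains $(x,y,z)$. Every member of $P$ arises by one of these two rules, since the members that do so form a set closed under the rules. As $\s$ is one-to-one and omits $\cz$, induction on $y$ shows that for $x,y\in\N$ there is exactly one $z$ with $(x,y,z)\in P$.

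Taking $G(x)=x$ and $H(x,z)=\s z$ defines $x+y$. Taking $G(x)=\cz$ and $H(x,z)=z+x$ then defines $x\cdot y$. Every arithmetical formula, relativized to $\N$, is stratified with all number variables at one index. So the induction schema holds.
\end{proof}

\section{Infinity of $\F$, or of any set, implies $\N$ is infinite}\label{sec:frege}

From now on we do not assume the counting axiom. In \cite{beeson}, infinity is transferred from the Frege cardinals to $\N$ by constructing cyclic permutations of prescribed orders. We use instead the induction by which one shows, following Dedekind, that two models of the Peano axioms are isomorphic.

\begin{lemma}\label{lem:compare}
Let $R(n,m)$ be a stratified formula, possibly with parameters, that is reflexive and symmetric on $\N$. Suppose that for all $n,m\in\N$,
$$\text{\rm(i)}\ \ \neg R(\cz,\s m),\qquad\qquad\text{\rm(ii)}\ \ R(\s n,\s m)\imp R(n,m).$$
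Then $\s$ is one-to-one on $\N$, and $\N$ is infinite.
\end{lemma}

\begin{proof}
We prove $\forall m\in\N\,(R(n,m)\imp n=m)$ by induction on $n$. Recall that each $m\in\N$ is $\cz$ or a successor.

\smallskip
Base case. If $R(\cz,m)$, then (i) rules out that $m$ is a successor, so $m=\cz$.

\smallskip
Induction step. If $R(\s n,m)$, then (i) and symmetry rule out $m=\cz$, so $m=\s k$ with $k\in\N$. By (ii) and the induction hypothesis, $n=k$. Hence $\s n=m$.

\smallskip
Now suppose $\s n=\s m$. Reflexivity gives $R(\s n,\s m)$, so $R(n,m)$, so $n=m$. As before, $\N$ is then infinite by Lemma~\ref{lem:zero}.
\end{proof}

\begin{theorem}\label{thm:any}
If some set is infinite, then $\s$ is one-to-one on $\N$, and $\N$ is infinite.
\end{theorem}

\begin{proof}
Let $f:X\to X$ be one-to-one, with image $Y\neq X$. Apply Lemma~\ref{lem:compare} to
$$R(n,m):\qquad\forall x\in X\,(nfx=mfx),$$
which is stratified with $x$ at index 0 and $n,m$ at index 6. If $R(\cz,\s m)$, then $x=f(mfx)\in Y$ for every $x\in X$, contrary to $Y\neq X$. If $R(\s n,\s m)$, then $f(nfx)=f(mfx)$ for every $x\in X$, and cancelling $f$ gives $R(n,m)$.
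\end{proof}

\noindent{\em Remark}. In classical set theory it is well known that iteration on an infinite set distinguishes the natural numbers; see \cite[Proposition~10.3]{fg}.

\begin{definition}
Let $\zero=\{\Lambda\}$. The {\bf Frege successor} of $\kappa$ is
$$\kappa^+=\{A\cup\{c\}:A\in\kappa\land c\notin A\}.$$
The set $\F$ of {\bf finite Frege cardinals} is the least set that contains $\zero$ and contains $\kappa^+$ whenever it contains $\kappa$ and $\kappa^+$ is inhabited.
\end{definition}

The terms $\kappa$ and $\kappa^+$ get the same index. Stratified induction is available on $\F$, and shows that every member of $\F$ is inhabited.

If $\F$ is infinite in the sense of Definition~\ref{def:finite}, then Theorem~\ref{thm:any} applies. The corresponding theorem of \cite{beeson} is stated with the hypothesis that $\F$ is closed under Frege successor, so we prove that form too. We need one standard fact about finite cardinals, whose intuitionistic theory is developed in \cite{dz} and \cite{basics}.

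\begin{lemma}\label{lem:remove}
If $\kappa\in\F$ and $a\in A\in\kappa^+$, then $A-\{a\}\in\kappa$.
\end{lemma}

\begin{proof}
We use induction on $\kappa$, with $a$ and $A$ universally quantified. The indices of $a,A,\kappa$ are $0,1,2$.

\smallskip
Base case. If $a\in A\in\zero^+$, then $A=\{a\}$, so $A-\{a\}=\Lambda$.

\smallskip
Induction step. Let $a\in A=B\cup\{c\}$, where $B\in\kappa^+$ and $c\notin B$. Then $a=c$ or $a\in B$. If $a=c$, then $A-\{a\}=B\in\kappa^+$. If $a\in B$, then $a\neq c$, and $B-\{a\}\in\kappa$ by the induction hypothesis. So $A-\{a\}=(B-\{a\})\cup\{c\}\in\kappa^+$.
\end{proof}

\begin{theorem}\label{thm:frege}
If $\kappa^+\in\F$ for every $\kappa\in\F$, then $\s$ is one-to-one on $\N$, and $\N$ is infinite.
\end{theorem}

\begin{proof}
Let $\sigma=\{\langle\kappa,\kappa^+\rangle:\kappa\in\F\}$, so that $\sigma:\F\to\F$. Abbreviate $n\,\sigma\,\zero$ by $[n]$. By Lemma~\ref{lem:iteration}, for $n\in\N$ we have
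$$[n]\in\F,\qquad[\cz]=\zero,\qquad[\s n]=[n]^+.$$
Apply Lemma~\ref{lem:compare} to
$$R(n,m):\qquad\exists A\,(A\in[n]\land A\in[m]),$$
which is stratified with $A$ at index 0 and $n,m$ at index 7. It is symmetric, and it is reflexive because members of $\F$ are inhabited. Condition (i) holds because every member of $[m]^+$ is inhabited, while the only member of $\zero$ is $\Lambda$. For (ii), let $A$ belong to both $[n]^+$ and $[m]^+$, and take $a\in A$. By Lemma~\ref{lem:remove}, $A-\{a\}$ belongs to both $[n]$ and $[m]$.
\end{proof}

\section{If $\N$ is not finite, it is infinite}\label{sec:notfinite}

Frege showed that every finite cardinal has a successor by counting initial segments of the number sequence. We do the same with segments of $\N$. Only the existence of a suitable segment matters, so we avoid the proofs of uniqueness and comparability that are needed in \cite{beeson}.

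\begin{theorem}\label{thm:notfinite}
Suppose $\N$ is not finite. Then $\kappa^+\in\F$ for every $\kappa\in\F$. Consequently $\s$ is one-to-one on $\N$, and $\N$ is infinite.
\end{theorem}

\begin{proof}
Say that $k$ \emph{follows} $A$ if $A$ is a finite subset of $\N$, $k\in\N-A$, and
$$\cz\in A\cup\{k\}\quad\land\quad\forall u\in A\,(\s u\in A\cup\{k\}).$$
We prove by induction on $\kappa\in\F$ that some $k$ follows some $A\in\kappa$. This is stratified with $u,k$ at index 0, $A$ at index 1, and $\kappa$ at index 2.

\smallskip
Base case. $\cz$ follows $\Lambda$.

\smallskip
Induction step. Suppose $k$ follows $A\in\kappa$, and put $B=A\cup\{k\}$. Then $B\in\kappa^+$, and $B$ is a finite subset of $\N$ containing $\cz$. Moreover $\s u\in B\cup\{\s k\}$ for all $u\in B$. If $\s k\in B$, then $B$ is closed under $\s$, so $B=\N$ and $\N$ is finite. Hence $\s k\notin B$, and $\s k$ follows $B$.

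\smallskip
Given $\kappa\in\F$, we now have some $A\in\kappa$ and $k\notin A$. So $\kappa^+$ is inhabited by $A\cup\{k\}$, and $\kappa^+\in\F$. The rest is Theorem~\ref{thm:frege}.
\end{proof}

\section{Conclusion}

Beeson's main theorem reduces to the stratified identity \eqref{eq:key}, which INF proves outright. The counting axiom serves only to identify its right side with $n$.

Without that axiom, Lemma~\ref{lem:notfinite} and Theorems~\ref{thm:any}, \ref{thm:frege} and~\ref{thm:notfinite} show that five statements are equivalent in INF: Church successor is one-to-one on $\N$; $\N$ is infinite; $\N$ is not finite; some set is infinite; and $\F$ is closed under Frege successor. Our arguments do not decide whether INF proves them.

\end{document}
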